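\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dlog}{d\!\log}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Bot}{bot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Periodic Points of Prym Eigenforms: A Short Proof]{A Short Proof of the Classification of Periodic Points of Prym Eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman proved that on a nonarithmetic Prym eigenform with a single zero, in genus 2, 3 or 4, only the fixed points of the Prym involution have finite orbit under the affine group.
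We give a short proof that covers all three genera and all discriminants at once.
It needs no prototypes, no classification of Teichm\"uller curves and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a Veech surface and $\Aff^+(M)$ its group of orientation-preserving affine automorphisms.
The points of $M$ with finite $\Aff^+(M)$-orbit are called \emph{periodic}.
On the Prym eigenforms of McMullen \cite{McPrym}, the fixed points of the Prym involution are evidently periodic.
Freedman \cite{Freedman} showed that in the minimal strata there are no others, and our purpose is to give a simpler proof of this result.

\begin{theorem}[Freedman]\label{thm:main}
Let $M$ be a nonarithmetic Prym eigenform in $\Omega\mathcal{M}_g(2g-2)$, where $2\le g\le 4$.
A point of $M$ is periodic if and only if the Prym involution fixes it.
\end{theorem}

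In genus 2 every nonarithmetic Veech surface is an eigenform \cite{McHilb}, and the Prym involution is the hyperelliptic one. So the theorem includes an earlier result.

\begin{corollary}[M\"oller \cite{Moller}]
On a nonarithmetic Veech surface in $\Omega\mathcal{M}_2(2)$, a point is periodic exactly when it is a Weierstrass point.
\end{corollary}

The idea is to let the periodic point $p$ choose the direction in which we study the surface.
We join the zero to $p$ by a straight segment and make the cylinders in that direction infinitely tall.
The surface becomes a sphere, and periodicity imposes conditions on the values at $p$ of two explicit rational functions.
These conditions force $p$ first onto the imaginary axis and then to the origin.
See \S\ref{subsec:overview} for an overview.

\subsection*{Previous Work}
Gutkin--Hubert--Schmidt \cite{GHS} proved that a nonarithmetic Veech surface has finitely many periodic points, and Chowdhury--Everett--Freedman--Lee \cite{CEFL} gave an algorithm for finding them.
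Freedman's proof of Theorem~\ref{thm:main} starts from the classification of the components of the eigenform loci by McMullen \cite{McSpin} and Lanneau--Nguyen \cite{LN3,LN4}.
It selects a suitable prototype in each component, treats each genus separately with butterfly moves, and runs the algorithm of \cite{CEFL} on about forty exceptional cases.
Of its ingredients we keep only the standard Rational Height Lemma.

The work closest to ours is M\"oller's \cite{Moller}.
He proved that periodic points of any Veech surface are torsion in a factor of the Jacobian.
In genus 2 he then degenerated an L-shaped representative to a rational nodal curve, and used a table of quadratic ratios of tangents derived from McMullen \cite{McSines}.
We take from him both the torsion theorem and the idea of testing it at a cusp.
Degenerating along a segment that joins the two points in question is also a known device for pairs of zeros; see Lanneau--M\"oller \cite{LM}.
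The new step is to replace the arithmetic of roots of unity by an absolute value computation and a monotonicity argument, both of which work in genera 3 and 4 as well.

We include a direct proof of the case of the torsion theorem that we need.
It rests on the curvature of the Hodge bundle, an idea used in much greater generality by Filip \cite{Filip}.
As a result, beyond classical Riemann surface theory, we rely only on Veech's theorem and on McMullen's theorem that these eigenforms are Veech surfaces.

\subsection*{Outline of Paper}
In \S\ref{sec:background} we collect the background.
In \S\ref{sec:sphere} we compute the limiting sphere and find what periodicity says on it.
We prove Theorem~\ref{thm:main} in \S\ref{sec:proof}.
Appendix~\ref{app} supplies proofs of the two known analytic facts that we quote.

\section{Background}\label{sec:background}

\subsection{Veech Surfaces and Multi-Twists}\label{subsec:veech}
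Let $M=(X,\omega)$ be a translation surface, with $\omega=dx+i\,dy$.
The \emph{holonomy} of a chain $\sigma$ is $\hol(\sigma)=\int_\sigma\omega\in\CC=\RR^2$.
A direction is \emph{periodic} if $M$ is a union of open cylinders and saddle connections in that direction.

We use Veech's theorem \cite{Veech} in the following form.
Let $\Sigma\subset M$ be a finite set containing the zeros, and suppose that the derivatives of the affine automorphisms preserving $\Sigma$ form a lattice in $\mathrm{SL}(2,\RR)$.
Then every straight segment with endpoints in $\Sigma$ has periodic direction, and the periodic directions are the cusps of the lattice.
Each of them carries a \emph{multi-twist}, an affine automorphism performing a positive number of Dehn twists in every cylinder.

For $\tau$ in the upper half-plane $\HH$, let $X_\tau$ be the surface $M$ with the complex structure that makes $dx+\tau\,dy$ holomorphic.

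\subsection{Prym Eigenforms}
From now on $M$ is as in Theorem~\ref{thm:main}, with zero $z$ and Prym involution $\iota$.
Thus $\iota^*\omega=-\omega$, and the space
\[
H=\{c\in H_1(X,\QQ):\iota_*c=-c\}
\]
has dimension 4.
That $M$ is a nonarithmetic eigenform means that $H$ is a 2-dimensional vector space over a real quadratic field $K\subset\RR$, acting by real multiplication, and that $\hol\colon H\to\CC$ is $K$-linear.
McMullen \cite{McPrym} proved that $M$ is a Veech surface.
Rotating $M$ preserves all of these properties.

A cycle $c$ has the same holonomy as its anti-invariant part $(c-\iota_*c)/2$.
Hence $\hol(H)$ spans $\CC$ over $\RR$, and so
\begin{equation}\label{eq:inj}
\hol\colon H\to\CC\quad\text{is injective.}
\end{equation}
For the same reason, $H_0=\{c\in H:\hol(c)\in\RR\}$ is a proper $K$-subspace of $H$, so $\dim_\QQ H_0\le2$.
We orient the core curves of horizontal cylinders from left to right.

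\begin{lemma}\label{lem:two}
Suppose the horizontal direction is periodic.
Then $\iota$ has exactly two orbits on the set of horizontal cylinders, and their circumferences $c_1,c_2$ are distinct.
The core curves are independent in homology, and their span meets $H$ in $H_0$, which has dimension 2.
\end{lemma}

\begin{proof}
The complement of the cores retracts onto the union of the horizontal saddle connections, which is connected because there is only one zero.
So the cores are independent.
If $\gamma$ is a core then so is $-\iota_*\gamma$, and the classes $\gamma-\iota_*\gamma$, one for each orbit, are independent elements of $H_0$.
There are therefore at most two orbits.
If there were only one, all cylinders would have the same height $h$, and the nonzero $K$-vector space $\im\hol(H)$ would lie in $\QQ h$, which is impossible.
So there are two such classes, and they span $H_0$.
Their holonomies $2c_1$ and $2c_2$ are distinct by \eqref{eq:inj}.
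\end{proof}

\subsection{Periodic Points}
The first two lemmas are standard; compare \cite{GHS,Freedman}.

\begin{lemma}\label{lem:fixed}
Every fixed point of $\iota$ is periodic.
\end{lemma}

\begin{proof}
Only finitely many affine automorphisms have derivative $-I$, and each has finitely many fixed points.
Conjugation permutes these automorphisms, so their fixed points form a finite $\Aff^+(M)$-invariant set.
\end{proof}

\begin{lemma}[Rational Height Lemma]\label{lem:height}
If a periodic point lies at height $y$ in a cylinder of height $h$, then $y/h\in\QQ$.
\end{lemma}

\begin{proof}
Some power of the multi-twist fixes the point.
If this power performs $n\ge1$ Dehn twists in the cylinder, it moves the point by $ny/h$ times the circumference. So $ny/h\in\ZZ$.
\end{proof}

Let $\Omega_\tau^-$ be the space of holomorphic 1-forms $\eta$ on $X_\tau$ with $\iota^*\eta=-\eta$.
For Prym eigenforms, M\"oller's torsion theorem \cite[Theorem 3.3]{Moller} takes the following form, which we prove in \S\ref{app:torsion}.

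\begin{theorem}[M\"oller]\label{thm:torsion}
Let $p$ be a periodic point and $\delta$ a path from $z$ to $p$.
There is a class $\xi\in H$ such that
\[
\int_\delta\eta=\int_\xi\eta\qquad\text{for all }\tau\in\HH\text{ and all }\eta\in\Omega_\tau^-.
\]
In particular $\hol(\xi)=\hol(\delta)$.
\end{theorem}

\section{Periodic Points at a Cusp}\label{sec:sphere}

Throughout this section the horizontal direction is periodic.
Cut $M$ along the core curves, extend each half-cylinder to a half-infinite one, and fill in the resulting punctures.
This gives a compact connected Riemann surface $X_\infty$ containing the horizontal saddle connections of $M$.
The involution $\iota$ extends to $X_\infty$.
The form $\omega$ extends meromorphically, with a simple pole at each puncture and no zero other than $z$.

If $\Lambda$ is the span of the cores, then $H_1(X_\infty,\QQ)=\Lambda^\perp/\Lambda$.
By Lemma~\ref{lem:two}, the anti-invariant part of this space has dimension $4-2\cdot2=0$.
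So $X_\infty$ and $X_\infty/\iota$ have the same genus.
Since $\iota$ fixes $z$, the Riemann--Hurwitz formula shows that this genus is zero.
Thus $X_\infty$ is a sphere, and $M$ has exactly $g$ horizontal cylinders.
Choose a coordinate $\zeta$ on $X_\infty$ in which $z=\infty$ and $\iota(\zeta)=-\zeta$.

Each cylinder in the $j$th orbit ($j=1,2$) gives one puncture where $\omega$ has residue $c_j/2\pi i$ and one where it has the opposite residue.
The involution exchanges the two kinds of puncture, so no puncture lies at $0$.
Let $u_j,v_j$ be the punctures of the first kind, where we set $v_j=0$ if the orbit consists of a single cylinder.
Put $a_j=u_j+v_j$, $b_j=-u_jv_j$ and
\[
f_j(\zeta)=\frac{(\zeta-u_j)(\zeta-v_j)}{(\zeta+u_j)(\zeta+v_j)}
=\frac{\zeta^2-a_j\zeta-b_j}{\zeta^2+a_j\zeta-b_j}.
\]
Then $f_j(z)=1$, and $a_j\ne0$ because $f_j$ is not constant.
Comparing residues gives
\begin{equation}\label{eq:omega}
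2\pi i\,\omega=c_1\,\dlog f_1+c_2\,\dlog f_2 .
\end{equation}
The $g$ cylinders form two orbits, so exactly $4-g$ of the numbers $b_1,b_2$ vanish.
When $g=3$ we number the orbits so that $b_1=0$.

\begin{lemma}\label{lem:axis}
After rescaling $\zeta$, the following hold.
\begin{enumerate}
\item[(a)] The set $\{\zeta\in\CC:|f_1|=|f_2|=1\}$ is the imaginary axis. It is an $\iota$-invariant horizontal saddle connection, which we call $E$.
\item[(b)] On the ray $\zeta=ir$, $r>0$, the function $\dlog f_1/\omega$ is a nonzero constant times a strictly monotone real function of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\infty$ we have $\log f_j=-2\sum_{k\text{ odd}}(u_j^k+v_j^k)/(k\zeta^k)$.
Since $\omega$ vanishes there to order $2g-2$, equation \eqref{eq:omega} gives
\begin{equation}\label{eq:power}
c_1(u_1^k+v_1^k)+c_2(u_2^k+v_2^k)=0\qquad\text{for odd }k\le 2g-3.
\end{equation}
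With $A_j=a_j^2+3b_j$, the power sums $u_j^k+v_j^k$ for $k=1,3,5$ are
\[
a_j,\qquad a_jA_j,\qquad a_j(A_j^2-A_jb_j-b_j^2).
\]
The case $k=1$ of \eqref{eq:power} reads $c_1a_1=-c_2a_2$.
So $a_1^2\neq a_2^2$, and we may rescale $\zeta$ to make $a_1$ and $a_2$ real.

If $g\ge3$, the case $k=3$ says that $A_1$ and $A_2$ have a common value $A$, and hence $b_1\ne b_2$.
If $g=3$ then $A=a_1^2$.
If $g=4$, the case $k=5$ gives $(b_1-b_2)(A+b_1+b_2)=0$. Hence $b_1+b_2=-A$, and so $5A=a_1^2+a_2^2$.
In both genera $A>0$, and $b_j=(A-a_j^2)/3$ is real and less than $A$.

(a) As $a_j$ and $b_j$ are real, a point $\zeta\ne0$ satisfies $|f_j(\zeta)|=1$ if and only if
\[
0=\re\big((\zeta^2-b_j)\bar\zeta\,\big)=(|\zeta|^2-b_j)\re\zeta .
\]
The equations $|\zeta|^2=b_1=b_2$ have no nonzero solution, since $b_1=b_2=0$ when $g=2$ and $b_1\neq b_2$ otherwise.
Also $f_j(0)=\pm1$.
So the set in question is the imaginary axis.
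In particular the axis contains no puncture, and by \eqref{eq:omega} the form $\omega$ is real along it.
It is therefore a horizontal leaf from $z$ to $z$.

(b) Let $D_j$ be the monic polynomial whose roots are the punctures of the $j$th orbit.
Then $\omega$ is a constant multiple of $d\zeta/(D_1D_2)$, and
\[
\dlog f_1=\frac{2a_1\,d\zeta}{D_1}\quad(g\le3),\qquad
\dlog f_1=\frac{2a_1(\zeta^2+b_1)\,d\zeta}{D_1}\quad(g=4).
\]
For $g=2$ we have $D_2=\zeta^2-a_2^2$, and for $g\ge3$ we have
\[
D_2=(\zeta^2-b_2)^2-a_2^2\zeta^2=\zeta^4-(A-b_2)\zeta^2+b_2^2 .
\]
Recalling that $b_1+b_2=-A$ when $g=4$, we find that at $\zeta=ir$ the function $\dlog f_1/\omega$ is a nonzero constant times
\[
\begin{array}{ll}
D_2=-r^2-a_2^2 & \text{if } g=2,\\[2pt]
D_2=r^4+(A-b_2)r^2+b_2^2 & \text{if } g=3,\\[2pt]
(\zeta^2+b_1)D_2=-r^2(r^2+A)^2+b_1b_2^2\qquad & \text{if } g=4.
\end{array}
\]
Each of these is strictly monotone for $r>0$.
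\end{proof}

\begin{lemma}\label{lem:limit}
Let $p\ne z$ be a periodic point on a horizontal saddle connection, and let $\delta$ be a segment of that saddle connection from $z$ to $p$. Then:
\begin{enumerate}
\item[(a)] The point $p$ lies on $E$.
\item[(b)] If $\hol(\delta)=t\hol(E)$ with $t\in\QQ$, then $\int_\delta\dlog f_1=t\int_E\dlog f_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $g$ core curves form a system of $A$-cycles, so a holomorphic form on $X_\tau$ is uniquely determined by arbitrary periods over them.
Fix $j$. Let $\eta_T$ be the holomorphic form on $X_{iT}$ with period $2\pi i$ over the cores of the $j$th orbit and period $0$ over the others.
By uniqueness, $\eta_T\in\Omega^-_{iT}$.
As $T\to\infty$, it converges to $\dlog f_j$ uniformly along the horizontal saddle connections.
This is classical \cite[Chapter III]{Fay}, and \S\ref{app:limit} contains a proof.

Let $\xi$ be the class from Theorem~\ref{thm:torsion}.
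Its holonomy is real, so by Lemma~\ref{lem:two} it is a rational combination of cores.
Hence $\int_\delta\eta_T=\int_\xi\eta_T$ is purely imaginary.
In the limit, $\log|f_j(p)|=\re\int_\delta\dlog f_j=0$, and (a) follows from Lemma~\ref{lem:axis}(a).

For (b), note that $E$ is a loop with $\iota_*[E]=-[E]$.
So $\xi=t[E]$ by \eqref{eq:inj}, and $\int_\delta\eta_T=t\int_E\eta_T$.
Take $j=1$ and let $T\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview of the Proof}\label{subsec:overview}
After a rotation, a given periodic point lies on a horizontal saddle connection, and hence on $E$.
A transverse cylinder that misses $E$ shows that the point divides $E$ in a rational ratio.
Lemma~\ref{lem:limit}(b) then equates two averages of the monotone function in Lemma~\ref{lem:axis}(b), which can happen only at the midpoint of $E$.

\subsection{A Transverse Cylinder}
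We keep the notation of \S\ref{sec:sphere}.

\begin{lemma}\label{lem:cyl}
Some nonhorizontal cylinder of $M$ is disjoint from $E$.
\end{lemma}

\begin{proof}
It suffices to find a nonhorizontal regular closed geodesic that misses $E$, since a saddle connection entering a transverse cylinder crosses all of its closed leaves.

Write $\Top(P)$ and $\Bot(P)$ for the sets of saddle connections on the two sides of a horizontal cylinder $P$.
Each horizontal saddle connection lies in exactly one top and one bottom, and $\Top(\iota P)=\iota\Bot(P)$.
In the sphere $X_\infty$, these saddle connections are loops meeting only at $z$, and they separate the $2g\ge4$ half-infinite cylinders.
We never have $\Top(P)=\Bot(Q)$, for then two of the half-infinite cylinders would close up to form all of the connected set $X_\infty\setminus\{z\}$.
Comparing lengths, we get:
\begin{itemize}
\item[$(*)$] if $P$ and $Q$ have equal circumference, then neither of the sets $\Top(P)$ and $\Bot(Q)$ contains the other.
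\end{itemize}

An innermost loop $\alpha$ makes up an entire side of a cylinder $C$.
Applying $\iota$ if necessary, we may assume $\Bot(C)=\{\alpha\}$, so that $\Top(\iota C)=\{\iota\alpha\}$.
Let $C'$ be the cylinder with $\alpha\in\Top(C')$.
By $(*)$, it is neither $C$ nor $\iota C$.
Hence $\alpha\neq\iota\alpha$, and every horizontal cylinder is one of $C,\iota C,C',\iota C'$.
Next we use $(*)$ to find a saddle connection $\beta\in\Bot(C')$ that lies in $\Top(C)$ or $\Top(C')$.
\begin{itemize}
\item If $\iota C'=C'$, choose $\beta\in\Top(C)\setminus\Bot(\iota C)$.
Then $\beta\ne\alpha$, because $\alpha\in\Top(C')$. So $\beta\notin\Bot(C)$, which leaves $\beta\in\Bot(C')$.
\item If $\iota C'\ne C'$, choose $\beta\in\Bot(C')\setminus\Top(\iota C')$.
Then $\beta\ne\iota\alpha$, because $\iota\alpha\in\Bot(\iota C')$. So $\beta\notin\Top(\iota C)$, which leaves $\beta\in\Top(C)\cup\Top(C')$.
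\end{itemize}
In both cases the choice ensures $\beta\neq\iota\beta$.
Thus neither $\alpha$ nor $\beta$ is $E$.

Let $m$ be the midpoint of $\beta$.
If $\beta\in\Top(C')$, a segment crossing $C'$ from $m$ to $m$ is the required closed geodesic.

Suppose instead that $\beta\in\Top(C)$.
Let $h$ and $h'$ be the heights of $C$ and $C'$, and let $c$ be the circumference of $C$, which is also the length of $\alpha$.
Develop $C'$ onto the strip $0\le y\le h'$ with $m$ at the origin.
Choose a copy $I$ of $\alpha$ on the upper edge, and develop $C$ across $I$ onto the strip $h'\le y\le h'+h$.
The copies of $m$ on the line $y=h'+h$ are spaced $c$ apart.
The segments joining them to the origin therefore meet the line $y=h'$ at points spaced $ch'/(h'+h)<c$ apart, so one of these segments passes through the interior of $I$.
It gives a closed geodesic that meets no horizontal saddle connection except $\alpha$ and $\beta$.
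\end{proof}

\subsection{Genera 2, 3 and 4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:fixed}, we need only show that a periodic point $p\neq z$ is fixed by $\iota$.
The stabilizer of $p$ has finite index in $\Aff^+(M)$, so Veech's theorem applies with $\Sigma=\{z,p\}$.
A shortest path from $z$ to $p$ is a straight segment, so its direction is periodic.
Rotate $M$ to make this direction horizontal.
Then $p$ lies on a horizontal saddle connection, and Lemma~\ref{lem:limit}(a) gives $p\in E$.

Write $\zeta(p)=ir_0$ and suppose that $r_0\neq0$.
Replacing $p$ by the periodic point $\iota(p)$ if necessary, we may assume $r_0>0$.
Orient $E$ from $+i\infty$ to $-i\infty$.
Let $\delta$ be its initial segment ending at $p$, and let $e$ be its initial segment ending at $0$.

Let $S$ be the cylinder given by Lemma~\ref{lem:cyl}.
Its direction is periodic, and $E=\iota E$ misses both $S$ and $\iota S$.
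By Lemma~\ref{lem:two} applied in this direction, the cylinders that $E$ does cross form one $\iota$-orbit, so they have a common height $h$.
Measure lengths perpendicular to this direction.
Then $E$ has length in $\ZZ h$, and $\delta$ has length in $\QQ h$ by Lemma~\ref{lem:height}.
Hence $\hol(\delta)=t\hol(E)$ with $t\in\QQ$, and Lemma~\ref{lem:limit}(b) yields
\[
\frac{\int_\delta\dlog f_1}{\int_\delta\omega}
=\frac{\int_E\dlog f_1}{\int_E\omega}
=\frac{\int_e\dlog f_1}{\int_e\omega}.
\]
The second equality holds because both forms are anti-invariant under $\iota$.

So $\dlog f_1/\omega$ has the same average over $\delta$ as over $e$, with respect to flat length.
But $\delta$ is a proper initial segment of $e$, and by Lemma~\ref{lem:axis}(b) this function is, up to a nonzero constant, strictly monotone on $e$.
This is a contradiction.
Therefore $\zeta(p)=0$, and $\iota$ fixes $p$.
\end{proof}

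\appendix
\section{Two Analytic Facts}\label{app}

Here $\|\cdot\|$ denotes the $L^2$ norm on 1-forms, which is conformally invariant.

\subsection{Convergence at a Cusp}\label{app:limit}
We prove the convergence $\eta_T\to\dlog f_j$ used in Lemma~\ref{lem:limit}.
The surface $X_{iT}$ is obtained from $X_\infty$ by truncating the half-infinite cylinders at heights proportional to $T$ and gluing them back in pairs.
On the two halves of a given cylinder we can write $\dlog f_j=\kappa\omega+dF$, with the same constant $\kappa$ on both halves.
Here $F$ is holomorphic and vanishes at the puncture, so $F$ and $dF$ decay exponentially with the height.

Multiply $F$ by a cutoff function that falls from 1 to 0 in the last unit of height before the truncation.
This turns $\dlog f_j$ into a smooth closed form $\psi_T$ on $X_{iT}$ with $\|\psi_T^{0,1}\|\to0$.
The closed form $\theta=\psi_T-\eta_T$ has zero $A$-periods, so Riemann's bilinear relation gives $\int\theta\wedge\bar\theta=0$.
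Hence
\[
\|\theta^{1,0}\|=\|\theta^{0,1}\|=\|\psi_T^{0,1}\|\longrightarrow0 .
\]
On a fixed neighborhood of the horizontal saddle connections, $\theta$ equals the holomorphic form $\dlog f_j-\eta_T$ once $T$ is large.
So it tends to zero uniformly along them. \qed

\subsection{The Torsion Theorem}\label{app:torsion}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $\Gamma\le\Aff^+(M)$ consist of the elements that fix $p$ and commute with $\iota$.
It has finite index, because $p$ has finite orbit and $\iota$ has finitely many conjugates.
So $\Gamma$ acts on the family $\{X_\tau\}$, and $\HH/\Gamma$ is noncompact of finite area.

\emph{The class $\xi$.}
Choose $\phi\in\Gamma$ with hyperbolic derivative $B$.
As $\phi_*\delta-\delta$ is a cycle, $(B-I)\hol(\delta)\in\hol(H)$.
The map $B-I$ is injective on $\RR^2$ and preserves the finite-dimensional $\QQ$-space $\hol(H)$, so it maps that space onto itself.
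Hence $\hol(\delta)=\hol(\xi)$ for some $\xi\in H$.

Put $\rho=\delta-\xi$.
For every $\phi\in\Gamma$, the cycle $\phi_*\rho-\rho$ has zero holonomy, so its anti-invariant part vanishes by \eqref{eq:inj}.
Thus $\Gamma$ preserves the integrals of anti-invariant closed forms over $\rho$, and the continuous function
\[
N(\tau)=\sup_{0\ne\eta\in\Omega^-_\tau}\frac{|\int_\rho\eta|^2}{\|\eta\|^2}
=\sup_{\eta\in\Omega^-_\tau}\Big(2\re\int_\rho\eta-\|\eta\|^2\Big)
\]
is $\Gamma$-invariant.
We must show that $N=0$.
By the maximum principle on $\HH/\Gamma$, it is enough to show that $N$ is subharmonic and tends to zero at every cusp.
Fix a cusp, and rotate $M$ so that it is the horizontal direction, corresponding to $\tau=\infty$.

\emph{Subharmonicity.}
As in \S\ref{sec:sphere}, the $g$ cores form a system of $A$-cycles.
For $v\in\CC^2$, let $\eta_v(\tau)$ be the holomorphic form on $X_\tau$ with period $v_j$ over the cores of the $j$th orbit.
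These forms make up $\Omega^-_\tau$.
The $X_\tau$ form a holomorphic family in which $z$ and $p$ are holomorphic sections, so $\int_\rho\eta_v$ and the $B$-periods of $\eta_v$ are holomorphic in $\tau$.
The $A$-periods are constant, so the bilinear relation $\|\eta_v\|^2=\im\sum_k\bar A_kB_k$ shows that $\|\eta_v\|^2$ is harmonic in $\tau$.
Thus $N$ is a supremum of harmonic functions, and is subharmonic.

\emph{Decay.}
Let $|v|=1$ and $\tau=s+iT$, with $s$ bounded and $T\geq1$.
The Cauchy--Schwarz inequality along the closed horizontal leaves gives $\|\eta_v\|^2\ge\varepsilon T$ for some constant $\varepsilon>0$.
Harnack's inequality gives $\|\eta_v\|^2=O(T)$.

In the flat metric of $dx+\tau\,dy$, the lengths of saddle connections are bounded below, and $\rho$ is a fixed combination of paths of length $O(T)$.
Cut these paths into $O(T)$ arcs, each lying well inside an embedded disc of fixed radius that is either flat or centered at $z$.
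By Cauchy's estimates, the integral of $\eta_v$ over each arc is $O(\|\eta_v\|)$.
So $\int_\rho\eta_v=O(T^{3/2})$.

A power of the horizontal multi-twist lies in $\Gamma$, fixes the cores, and acts by a translation $\tau\mapsto\tau+\ell$.
Therefore $\int_\rho\eta_v$ is a holomorphic function of $e^{2\pi i\tau/|\ell|}$, and the bound above makes its singularity at $0$ removable.
It follows that $\int_\rho\eta_v=O(1)$, and $N(\tau)=O(1/T)$.
\end{proof}

\end{document}
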